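# Seven lines and a simply connected surface of general type with $p_g=0$ and $K^2=2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Lee and Park that there is a simply connected minimal complex surface of general type with $p_g=0$ and $K^2=2$. We smooth a rational surface with two singular points, built from a $3\times 3$ grid of lines and one further line. No elliptic fibration is used, and all the numerical data fit in one table.

## 1. Introduction

**Theorem.** *There is a simply connected smooth complex projective surface $S$ with $p_g(S)=0$, $K_S^2=2$ and $K_S$ ample. In particular, $S$ is minimal and of general type.*

### Previous work

Barlow [Ba] found the first simply connected surface of general type with $p_g=0$. It has $K^2=1$. Lee and Park [LP] proved existence for $K^2=2$. They start from a pencil of cubics with singular fibres $IV^*,I_2,I_1,I_1$, blow up the plane 27 times, contract five chains containing 20 curves in all, and smooth the resulting surface.

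Further constructions with $K^2=2$, including ones with ample canonical class, were given by Lee–Nakayama [LN], Park–Shin–Urzúa [PSU] and Stern–Urzúa [SU]. These also start from a rational elliptic surface, and they use its fibration to control the obstruction to smoothing and the positivity of $K$. Recently Szabó [Sz] announced examples obtained as quotients of arithmetic fake quadrics, deferring the case $K^2=2$ to a later paper.

### What is new

The theorem is known. The singular surface used here is, to my knowledge, new. It comes from a normal crossing divisor $B$ on the plane blown up at two points, with two evident properties.

1. **$2K+B$ is the class of a line.** This gives ampleness and $K^2=2$ in a few lines. It replaces the 28-term expression for the canonical class in [LP, §5], and the separate arguments there for general type and minimality.
2. **$K$ has negative degree on every component of $B$.** The obstruction to smoothing then vanishes by taking residues. This replaces the tautness argument and the cohomology of elliptic fibrations in [LP, §§2, 4].

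We blow up 18 times and contract two chains, one of which is a single curve. Simple connectivity follows from one annulus joining them. Rational blow-down surgery and the classification of surfaces are not needed, and no result of [LP] is used.

### Credit for ideas

The plan of contracting chains and then smoothing is that of [LP]. So are the ideas of testing positivity on an effective representative and of comparing meridians of coprime orders. Serre duality and the residue sequence are standard tools for the obstruction; compare [HP, §3] and [PSU]. The choice of configuration was guided by the numerical invariants of Reyes–Urzúa [RU, §3].

Seven lines also form the branch curve of the classical Campedelli surfaces, which are not simply connected [Ku]. A different, rigid arrangement of seven lines, giving a surface with eight singular points, appears in [Ur].

## 2. Standard facts

Write $\frac1m(1,k)$ for the quotient of $(\mathbb C^2,0)$ by $\mu_m$ acting with weights $(1,k)$. Besides textbook theorems, we use the following three general facts.

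**(A) Contracting chains** ([Ar], [BHPV, III.5], [Mu]). On a smooth projective surface, disjoint chains of smooth rational curves of self-intersection at most $-2$ can be contracted to give a normal projective surface. A chain with self-intersections $-b_1,\dots,-b_r$ gives the rational singularity $\frac1m(1,k)$, where
$$\frac mk=[b_1,\dots,b_r]=b_1-\frac1{[b_2,\dots,b_r]}.$$
The fundamental group of its link is cyclic of order $m$. It is generated by a meridian of either end curve.

**(B) Globalizing deformations** ([Wa, Prop. 6.4]; see also [HP, §3]). Let $X$ be a normal projective surface with $H^2(X,T_X)=0$, where $T_X=\mathcal Hom(\Omega^1_X,\mathcal O_X)$. Then any one-parameter deformations of its singular germs are induced by a proper flat deformation of $X$ over a small disc.

**(C) Wahl's local smoothing** ([Wa, 5.9.1]; see also [Ha]). Let $\gcd(n,a)=1$. The substitution $u=x^n$, $v=y^n$, $w=xy$ identifies $\frac1{n^2}(1,na-1)$ with the zero fibre of
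$$t=uv-w^n:\ \mathbb C^3/\mu_n\longrightarrow\mathbb C,$$
where $\mu_n$ acts with weights $(1,-1,a)$. The action is free away from the origin. Hence the other fibres are smooth, and $nK$ is Cartier on the total space.

The Milnor fibre is $M=\widetilde M/\mu_n$, where $\widetilde M$ is the Milnor fibre of $uv-w^n$. By [Mi], $\widetilde M$ is simply connected and has connected boundary. Therefore $\pi_1(\partial M)\to\pi_1(M)$ is surjective.

## 3. The construction

Take the following lines in $\mathbb P^2$, written in affine coordinates:
$$L_1,L_3,L_5:\ x=0,1,2;\qquad L_2,L_4,L_7:\ y=0,1,2;\qquad L_6:\ x+y=5.$$
They have 15 double points and two triple points, $p=L_1\cap L_3\cap L_5$ and $q=L_2\cap L_4\cap L_7$. Throughout, a curve and its strict transforms have the same name, and $H$ is the pull-back of the class of a line.

Let $Y$ be the blow-up of $\mathbb P^2$ at $p$ and $q$, with exceptional curves $P$ and $Q$. The divisor
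$$B=L_1+\dots+L_7+P+Q$$
on $Y$ has simple normal crossings, with 21 nodes. Since $K_Y\sim-3H+P+Q$ and $\sum L_i\sim 7H-3P-3Q$, we have
$$2K_Y+B\sim H. \tag{1}$$

Construct $Z\to Y$ in two steps.

* Keep the seven nodes $P\cap L_1,\ L_1\cap L_2,\ L_2\cap L_3,\ \dots,\ L_6\cap L_7$, and blow up the other 14. Let $T_1$ be the exceptional curve over $P\cap L_3$.
* Blow up $T_1\cap L_3$, with exceptional curve $T_2$. Then blow up $T_2\cap L_3$, with exceptional curve $T_3$.

On $Y$, the line $L_6$ has square $1$ and contains six nodes. Each other line has square $0$ and contains five nodes. Each of $P,Q$ has square $-1$ and contains three nodes. So after the first step $L_7$ and $Q$ have square $-4$, and the other components of $B$ have square $-3$. The second step lowers $L_3^2$ to $-5$.

Thus $Z$ contains the $(-4)$-curve $Q$ and, disjoint from it, the following chain $C=C_1+\dots+C_{10}$. The last two rows are explained below.

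| $C_i$ | $T_2$ | $T_1$ | $P$ | $L_1$ | $L_2$ | $L_3$ | $L_4$ | $L_5$ | $L_6$ | $L_7$ |
|---|---|---|---|---|---|---|---|---|---|---|
| $b_i=-C_i^2$ | 2 | 2 | 3 | 3 | 3 | 5 | 3 | 3 | 3 | 4 |
| $m_i$ | 15129 | 10946 | 6763 | 2580 | 977 | 351 | 76 | 29 | 11 | 4 |
| $d_i$ | 89 | 55 | 21 | 8 | 3 | 1 | 2 | 5 | 13 | 34 |

Let $\pi:Z\to X$ be the contraction of $C$ and $Q$.

The row $m_i$ satisfies $m_i=b_im_{i+1}-m_{i+2}$, with $m_{11}=1$ and $m_{12}=0$. Hence
$$[b_1,\dots,b_{10}]=\frac{m_1}{m_2}=\frac{123^2}{123\cdot 89-1}.$$
By (A), $X$ is projective and has two singular points. Both are of the type in (C), with $(n,a)=(123,89)$ and $(2,1)$.

The row $d_i$ satisfies $b_id_i=d_{i-1}+d_{i+1}$, with $d_0=d_{11}=123$. Since $K_Z\cdot C_i=b_i-2$ and $K_Z\cdot Q=2$, the divisor
$$D=K_Z+\Delta,\qquad \Delta=\frac12Q+\sum_{i=1}^{10}\Bigl(1-\frac{d_i}{123}\Bigr)C_i,$$
has degree zero on every contracted curve. Hence $D=\pi^*K_X$. The table also shows:

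$(*)$ *Every component of $B$ has coefficient at least $\frac12$ in $\Delta$, with equality only for $Q$.*

## 4. Three properties of $X$

**Lemma 1.** *$K_X^2=2$, and $K_X$ is ample.*

*Proof.* When we blow up a point of multiplicity $\mu$ on $B$, the new class $2K+B$ is the pull-back of the old one plus $2-\mu$ times the exceptional curve. We have $\mu=2$ at the 14 nodes and $\mu=1$ at the last two centres. So (1) gives $2K_Z+B\sim H+T_2+2T_3$, that is,
$$2D\equiv H+2T_3+R,\qquad R=T_2+2\Delta-B. \tag{2}$$
The divisor $R$ is supported on $C\cup Q$, and it is effective by $(*)$.

The $d_i$ of the seven lines add up to 66. The $(-1)$-curve $T_3$ meets $C\cup Q$ once on $T_2$ and once on $L_3$. Therefore
$$D\cdot H=-3+7-\frac{66}{123},\qquad D\cdot T_3=-1+2-\frac{89+1}{123}=\frac{33}{123}.$$
Since $D\cdot R=0$, formula (2) gives $2D^2=D\cdot H+2D\cdot T_3=4$.

Now let $\Gamma\subset Z$ be an irreducible curve not contracted by $\pi$. There are three cases.

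* If $\Gamma$ maps onto a curve in $\mathbb P^2$, then $2D\cdot\Gamma\ge H\cdot\Gamma>0$ by (2).
* If $\Gamma=T_3$, then $D\cdot\Gamma>0$ as computed above.
* Otherwise $\Gamma$ is the $(-1)$-curve over one of the other 13 blown-up nodes. It meets two components of $B$, so $D\cdot\Gamma>-1+\frac12+\frac12=0$ by $(*)$.

By the Nakai–Moishezon criterion, $K_X$ is ample. ∎

**Lemma 2.** *$H^2(X,T_X)=0$.*

*Proof.* By Serre duality it suffices to show that every $s\in\operatorname{Hom}(T_X,\omega_X)$ is zero. On the smooth locus of $X$, $s$ is a regular section of $\Omega^1\otimes\omega$. This section determines $s$, because $\omega_X$ is torsion-free. We regard it as a rational section of $\Omega^1\otimes\omega$ on $Z$, on $Y$ and on $\mathbb P^2$.

We first bound its poles. Near a singular point write $X=\mathbb C^2/\mu_m$, with coordinates $x,y$ in which the action is diagonal. By Hartogs' theorem, the pull-back of $s$ extends holomorphically over the origin. So
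$$s=(\alpha\,dx+\beta\,dy)\otimes(dx\wedge dy)=\Bigl(f\,\frac{dx}x+g\,\frac{dy}y\Bigr)\otimes\Bigl(\frac{dx}x\wedge\frac{dy}y\Bigr),$$
where $f=x^2y\,\alpha$ and $g=xy^2\beta$. Since $s$, $dx/x$ and $dy/y$ are invariant, so are $f$ and $g$. They are therefore holomorphic functions on $X$ that vanish at the singular point.

Let $\Gamma\subset Z$ be a curve contracted to this point, and work near a general point of $\Gamma$. The forms $dx/x$ and $dy/y$ lie in $\Omega^1_Z(\log\Gamma)$, because they equal $\frac1m\,d\log$ of the invariant functions $x^m$ and $y^m$. Their wedge product thus has at most a simple pole along $\Gamma$, and this pole is cancelled by the vanishing of $f$ and $g$. Hence $s$ lies in $\Omega^1_Z(\log\Gamma)\otimes\omega_Z$ there.

Every component of $B$ is such a curve $\Gamma$, and $Y\setminus B$ is an open subset of the smooth locus of $X$. So $s$ is a section of the vector bundle $\Omega^1_Y(\log B)\otimes\omega_Y$ outside finitely many points, and hence on all of $Y$. Consider the residue sequence
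$$0\to\Omega^1_Y\otimes\omega_Y\to\Omega^1_Y(\log B)\otimes\omega_Y\to\bigoplus_{\Gamma\subset B}\omega_Y|_\Gamma\to0 .$$
Each degree $K_Y\cdot\Gamma$ is $-1$, $-2$ or $-3$, so all residues of $s$ vanish. Thus $s$ is regular on $Y$, hence on $\mathbb P^2\setminus\{p,q\}$, and hence on $\mathbb P^2$. The Euler sequence embeds $\Omega^1_{\mathbb P^2}\otimes\omega_{\mathbb P^2}$ in $\mathcal O(-4)^{\oplus3}$, which has no nonzero sections. So $s=0$. ∎

Let $W$ be the complement in $X$ of small open cone neighbourhoods of the two singular points. Equivalently, $W$ is the complement in $Z$ of regular neighbourhoods of $C$ and $Q$. Its boundary consists of the two links.

**Lemma 3.** *$W$ is simply connected.*

*Proof.* By (A), the fundamental groups of the links are cyclic of orders $123^2$ and $4$. They are generated by meridians of $L_7$ and $Q$ respectively.

The exceptional curve over the node $L_7\cap Q$ is a sphere that meets $C\cup Q$ transversally in exactly two points, one on $L_7$ and one on $Q$. Its intersection with $W$ is an annulus joining the two meridians. In $\pi_1(W)$ they are therefore conjugate up to inversion, so they have the same order. This order divides both $123^2$ and $4$, so both meridians are trivial.

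Thus both link groups map trivially to $\pi_1(W)$. The neighbourhoods of $C$ and $Q$ are simply connected, so van Kampen's theorem gives $\pi_1(W)=\pi_1(Z)$. This group is trivial because $Z$ is a blow-up of $\mathbb P^2$. ∎

## 5. Proof of the theorem

By Lemma 2 and (B), there is a proper flat family $\mathcal X$ over a disc, with central fibre $X$, that induces the smoothing (C) at both singular points. Let $S$ be the fibre over a sufficiently small $t\ne0$. It is a smooth compact surface.

*Geometric genus.* The surface $Z$ is rational and $X$ has rational singularities. So $h^0(\mathcal O_X)=1$ and $h^2(\mathcal O_X)=0$. By semicontinuity, $S$ is connected and $p_g(S)=0$.

*Canonical class.* By (C), $\mathcal L=\mathcal O(246K_{\mathcal X})$ is a line bundle. By adjunction it restricts to $\mathcal O(246K_S)$ on $S$. It also restricts to $\mathcal O(246K_X)$ on $X$, since this holds on the smooth locus and $X$ is normal. Ampleness is open in proper families, and the self-intersection of $\mathcal L$ on the fibres is constant by flatness. By Lemma 1, $K_S$ is ample and $K_S^2=2$. In particular $S$ is projective, minimal and of general type.

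*Fundamental group.* Away from the two singular points the family is differentiably trivial, by Ehresmann's theorem. So $S$ is obtained from $W$ by gluing in the two Milnor fibres along their boundaries. By (C), the fundamental group of each Milnor fibre is generated by loops in its boundary. Van Kampen's theorem shows that $\pi_1(W)\to\pi_1(S)$ is surjective. By Lemma 3, $\pi_1(S)=1$. ∎
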